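\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}

\begin{document}

\title{Odd torsion Brauer elements on diagonal quartic surfaces via the Fermat curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ieronymou proved that on a diagonal quartic surface over a $p$-adic field, a Brauer element of order prime to $2p$ takes the same value at all rational points. We give a short proof, valid for all $p$, which needs no information about the structure of the Brauer group. We pull the element back to the square of the Fermat quartic curve and apply the projection formula. The same construction gives his criterion over number fields without the use of Swan conductors.
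\end{abstract}

\section{Introduction}

Diagonal quartic surfaces are a standard testing ground for the Brauer--Manin obstruction on $K3$ surfaces. Their Brauer groups can contain transcendental elements of odd order, and such elements can obstruct weak approximation \cite{IS}. The main local result of \cite{I} says that an element of odd order can only vary at the places dividing its order. The purpose of this note is to give a simpler proof of that result.

\begin{thmA}[{\cite[Thm.~A]{I}}]
Let $K$ be a finite extension of $\Q_p$, let $a,b,c,d\in K^*$, and consider the surface
\[
X:\ ax^4+by^4+cz^4+dw^4=0 .
\]
For every odd prime $\ell\ne p$ and every $\cA\in\Br(X)[\ell^n]$, the evaluation map $\ev_{\cA,K}:X(K)\to\Br(K)$ is constant.
\end{thmA}

Now let $F$ be a number field and let $X_\alpha/F$ be the diagonal quartic with coefficients $\alpha=(a,b,c,d)\in(F^*)^4$. We also reprove the global result of \cite{I}. It involves two explicit sets of primes $G_{F,\alpha}$ and $I_{F,\alpha}$, whose definitions are recalled in \S3.2.

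\begin{thmB}[{\cite[Thm.~B]{I}}]
If $G_{F,\alpha}\subset I_{F,\alpha}$, then every adelic point of $X_\alpha$ is orthogonal to $\Br(X_\alpha)_{\rm odd}$.
\end{thmB}

We describe how the argument relates to earlier work.

\begin{itemize}
\item[(i)] For surfaces and Brauer elements defined over $\Q$, Theorem A is due to Ieronymou and Skorobogatov \cite[Thm.~1.2]{IS}. In \cite{I} the case of odd $p$ is deduced from results on $K3$ surfaces with good reduction. For $p=2$ the proof maps $X$ to a Kummer surface and uses the description of $\Br(X)$ in \cite{IS,SZ} to replace $\cA$ by an endomorphism of the $\ell^n$-torsion of an elliptic curve. It then studies the Galois cohomology of a supersingular curve, separately for $\ell\equiv1$ and $\ell\equiv3 \bmod 4$. This last step can be shortened by using unramified cohomology, but the Kummer surface and the description of $\Br(X)$ are then still needed. Our proof of Theorem A uses neither.

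\item[(ii)] The closest work in spirit is that of Gazaki and Love \cite[\S2]{GL}. They push zero-cycles forward from an abelian surface, using Mizukami's isomorphism between the Fermat quartic and a Kummer surface. Another proof of Theorem A can be assembled from their method and the divisibility theorem of Saito and Sato \cite{SS}. Here Mizukami's isomorphism is replaced by the monomial map (\ref{map}), and the divisibility that we need is proved directly in a few lines.

\item[(iii)] The ingredients are classical, and our contribution is to combine them. The map (\ref{map}) is that of Shioda and Katsura \cite{SK}; it is used in \cite[\S1.2]{GS} to prove a finiteness theorem for Brauer groups. The splitting of the Jacobian in Lemma \ref{good} and the curve $E_0$ used there are well known. Lemma \ref{norm} is a special case of a theorem of Raskind and Spiess \cite[Thm.~3.5]{RS}. We prove it in full, by the norm trick of Tate and Kahn (see \cite[\S2.1]{GH}) and Lang's argument over finite fields. The cup products in \S3.1 follow Skorobogatov and Zarhin \cite[\S3]{SZ}.
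\end{itemize}

The whole proof of Theorem A is in \S2. Section 3 is needed only for Theorem B. In \S3.1 we treat elements of $p$-power order, with a theorem of Raynaud in place of the Swan conductors used in \cite{I}. In \S3.2 we pass to number fields as in \cite[\S4]{I}.

\section{Evaluation maps over local fields}

In this section $K$ is a finite extension of $\Q_p$. We use three standard facts about a smooth projective geometrically integral surface $V/K$; see \cite[\S\S3.7, 6.4, 10.5]{CTS}.
\begin{itemize}
\item[(1)] Removing finitely many closed points from $V$ does not change $\Br(V)$.
\item[(2)] Evaluation extends to a bilinear pairing $\Br(V)\times\CH_0(V)\to\Br(K)$.
\item[(3)] Evaluation maps are locally constant on $V(K)$, and $U(K)$ is dense in $V(K)$ for every non-empty Zariski open $U\subset V$.
\end{itemize}

Call $L/K$ a \emph{$2$-tower} if it is obtained by successively adjoining finitely many square roots. Restriction $\Br(K)\to\Br(L)$ is then injective on elements of odd order. So, to prove that $\ev_{\cA,K}$ is constant for some $\cA$ of odd order, we may replace $K$ by a $2$-tower. We therefore assume that $K$ contains an element $\zeta$ with $\zeta^4=-1$, and that
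\[
X:\ x^4+y^4=z^4+w^4 .
\]

Let $C$ be the plane curve $x^4+y^4=u^4$, let $J$ be its Jacobian, and put $O=(1:\zeta:0)\in C(K)$. The rational map
\begin{equation}\label{map}
f:C\times C\dashrightarrow X,\qquad \big((x:y:u),(z:w:v)\big)\longmapsto (xv:yv:zu:wu)
\end{equation}
is defined outside the finite set $u=v=0$. Let $\cA\in\Br(X)$. By fact (1), $f^*\cA$ extends uniquely to an element $\cB\in\Br(C\times C)$, and any integer that kills $\cA$ kills $\cB$. For a finite extension $L/K$ and $P,Q\in C(L)$ we set
\[
\langle P,Q\rangle=\cB(P,Q)-\cB(P,O)-\cB(O,Q)+\cB(O,O)\ \in\Br(L).
\]
This is the value of $\cB$ on the zero-cycle $(P-O)\times(Q-O)$.

The proof rests on two observations. The map $f$ contracts $C\times O$ and $O\times C$, so $\langle P,Q\rangle$ differs from $\cA(f(P,Q))$ by a constant. On the other hand, once $J$ has good reduction, the cycle $(P-O)\times(Q-O)$ is divisible by every integer prime to $p$.

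\begin{lem}\label{contract}
Suppose that $\cA$ has odd order, and that $\langle P,Q\rangle=0$ for all finite $L/K$ and all $P,Q\in C(L)$. Then $\ev_{\cA,K}$ is constant.
\end{lem}

\begin{proof}
By fact (3) it is enough to consider points $R=(x:y:z:w)\in X(K)$ with $x^4+y^4\neq0$. Choose $u$ with $u^4=x^4+y^4$, and put $L=K(u)$, $P=(x:y:u)$ and $Q=(z:w:u)$. Then
\[
f(P,Q)=R,\qquad f(P,O)=(0:0:1:\zeta),\qquad f(O,Q)=(1:\zeta:0:0).
\]
Hence the equality $\langle P,Q\rangle=0$ in $\Br(L)$ reads
\[
\cA(R)=\cA(0:0:1:\zeta)+\cA(1:\zeta:0:0)-\cB(O,O).
\]
As $L/K$ is a $2$-tower, this already holds in $\Br(K)$. The right hand side does not depend on $R$.
\end{proof}

\begin{lem}\label{good}
The Jacobian $J$ has good reduction over some $2$-tower of $K$.
\end{lem}

\begin{proof}
For odd $p$ the curve $C$ itself has good reduction, so let $p=2$. Put $i=\zeta^2$ and rescale $u$ so that $C$ is $x^4+y^4+u^4=0$. Let $E$ be the elliptic curve $t^2+s^4+1=0$ with origin $(s,t)=(0,i)$. The map $C\to E$ given by $(s,t)=(x/y,u^2/y^2)$ pulls $ds/t$ back to $u\omega$, where
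\[
\omega=\frac{y\,dx-x\,dy}{u^3}=\frac{u\,dy-y\,du}{x^3}=\frac{x\,du-u\,dx}{y^3}.
\]
Permuting the coordinates cyclically gives three maps $C\to E$, which pull $ds/t$ back to the basis $u\omega,x\omega,y\omega$ of $H^0(C,\Omega^1_C)$. Thus $J$ is isogenous to $E^3$. Good reduction is invariant under isogeny \cite[\S1, Cor.~2]{ST}, so it suffices to treat $E$.

The automorphism $(s,t)\mapsto(is,t)$ of $E$ has order $4$, so $E$ has an equation $\eta^2=\xi^3+\lambda\xi$. Any two elliptic curves of this form become isomorphic after adjoining a fourth root. It is therefore enough to exhibit one with good reduction. Take
\[
E_0:\ y^2+(1+i)xy+iy=x^3+ix^2 .
\]
It reduces to the smooth curve $y^2+y=x^3+x^2$. In the coordinates $\xi=x+\frac i2$ and $\eta=y+\frac{(1+i)x+i}{2}$ its equation is $\eta^2=\xi^3+\frac{1+2i}{4}\,\xi$.
\end{proof}

\begin{lem}\label{norm}
Suppose that $J$ has good reduction over $K$, and let $m$ be prime to $p$. Then $D\times D'\in m\,\CH_0(C\times C)$ for all $D,D'\in\Pic^0(C)$.
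\end{lem}

\begin{proof}
Since $C(K)\ne\emptyset$, we have $\Pic^0(C_L)=J(L)$ for every $L/K$. Let $\cJ/\cO_K$ be the abelian scheme extending $J$. Multiplication by $m$ on $\cJ$ is finite \'etale. Hence there is a finite unramified extension $L/K$, say of degree $r$, such that $D_L=mD_1$ with $D_1\in J(L)$. Write $N$ for the push-forward of cycles from $L$ to $K$. On $J(L)$ it is the sum of the Galois conjugates.

Let $\varphi$ be the Frobenius endomorphism of the special fibre of $\cJ$. Since $\varphi^r-1$ is an isogeny, so is its factor $1+\varphi+\dots+\varphi^{r-1}$. Choose a geometric point $y$ which this factor sends to the reduction of $D'$. Applying $\varphi-1$ gives $\varphi^ry=y$, so $y$ lifts to a point $D_2\in J(L)$ by Hensel's lemma. Now $D'-ND_2$ lies in the kernel of reduction, which is a pro-$p$ group. Thus $D'=ND_2+mD_3$ with $D_3\in J(K)$.

Exterior products respect rational equivalence and push-forward \cite[Prop.~1.10]{F}, so
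\[
D\times D'=N(D_L\times D_2)+m\,(D\times D_3)=m\,\big(N(D_1\times D_2)+D\times D_3\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{good} we may assume that $J$ has good reduction over $K$, and hence over every finite extension $L$ of $K$. For $P,Q\in C(L)$, Lemma \ref{norm} over $L$ shows that the class of $(P-O)\times(Q-O)$ is divisible by $\ell^n$. Since $\ell^n\cB=0$, fact (2) gives $\langle P,Q\rangle=0$. Now apply Lemma \ref{contract}.
\end{proof}

\section{Diagonal quartic surfaces over number fields}

\subsection{Places dividing the order of the Brauer element}

Let $K/\Q_p$ be a finite extension with $p$ odd, normalised valuation $\val$ and absolute ramification index $e$. We use Raynaud's theorem \cite[Cor.~3.3.6]{R}: if $e<p-1$, then every homomorphism between the generic fibres of two finite flat commutative $\cO_K$-group schemes of $p$-power order extends over $\cO_K$.

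\begin{lem}\label{wild}
In the setting of \S2, suppose that $e<p-1$ and that $\cA$ is killed by $m=p^n$. Then $\langle P,Q\rangle=0$ for all finite $L/K$ and all $P,Q\in C(L)$.
\end{lem}

\begin{proof}
Put $S=C\times C$ and $T=J[m]$. Let $\tau\in H^1(C,T)$ be the pull-back of the torsor $[m]:J\to J$ along $P\mapsto P-O$, and let $\tau_1,\tau_2$ be its pull-backs to $S$ by the two projections. Then $\tau(O)=0$, and $\tau$ induces the standard isomorphism $\Hom(T,\Z/m)\cong H^1(\ov C,\Z/m)$.

Define $\varepsilon_1(P,Q)=(O,Q)$ and $\varepsilon_2(P,Q)=(P,O)$, and consider the projector $\theta=(1-\varepsilon_1^*)(1-\varepsilon_2^*)$ on cohomology. By the K\"unneth formula, $\theta$ kills $H^0(\ov S,\mu_m)$ and $H^1(\ov S,\mu_m)$, and $h\mapsto\tau_1\cup_h\tau_2$ is an isomorphism of Galois modules
\[
\Hom(T\otimes T,\mu_m)\cong\theta H^2(\ov S,\mu_m).
\]
The Hochschild--Serre spectral sequence then shows that $\theta H^2(S,\mu_m)$ injects into the group of Galois equivariant pairings $h$. For such an $h$ the class $\tau_1\cup_h\tau_2$ is defined over $K$, and it is fixed by $\theta$ because $\tau(O)=0$. So if $\beta\in H^2(S,\mu_m)$ lifts $\cB$, then $\theta\beta=\tau_1\cup_h\tau_2$ for some equivariant $h$. Evaluating at $(P,Q)$ gives
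\[
\langle P,Q\rangle=\tau(P)\cup_h\tau(Q).
\]

As $p$ is odd, $J$ extends to an abelian scheme $\cJ/\cO_K$. View $h$ as a homomorphism from $T$ to its Cartier dual. By Raynaud's theorem it extends to a pairing $\cJ[m]\times\cJ[m]\to\mu_m$ over $\cO_K$, and hence over $\cO_L$. Since $J(L)=\cJ(\cO_L)$, the classes $\tau(P)$ and $\tau(Q)$ come from $H^1_{\rm fppf}(\cO_L,\cJ[m])$. Therefore $\langle P,Q\rangle$ comes from $\Br(\cO_L)=0$.
\end{proof}

\begin{prop}\label{atp}
Let $X/K$ be the diagonal quartic with coefficients $a,b,c,d\in K^*$, and let $\cA\in\Br(X)[p^n]$. Suppose that for some $r\in\{1,2,4\}$ we have $re<p-1$, and that $4/r$ divides each of $\val(a),\val(b),\val(c),\val(d)$. Then $\ev_{\cA,L}$ is constant for every finite extension $L/K$.
\end{prop}

\begin{proof}
Let $M$ be the $2$-tower obtained by adjoining to $K$ fourth roots of $-1,a,b,c,d$, and let $\varpi$ be a uniformiser of $K$. In $K(\varpi^{1/r})$ each coefficient is a unit times a fourth power. Hence $M$ lies in an unramified extension of $K(\varpi^{1/r})$, and its absolute ramification index is at most $re<p-1$. Over $M$ we are in the setting of \S2. Lemma \ref{wild} over $M$ and Lemma \ref{contract} over $LM$ show that $\ev_{\cA,LM}$ is constant. This suffices, because $LM/L$ is a $2$-tower.
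\end{proof}

\subsection{From local to global}

Write $X=X_\alpha$, and let $\Br_0(X)$ be the image of $\Br(F)$ in $\Br(X)$. Let $F_\alpha$ be the Galois closure of $F(i,\sqrt[4]{abcd})$ over $\Q(i)$, and let $N$ now denote the exponent of $\Gal(F_\alpha/\Q(i))$. A prime element $\pi\in\Z[i]$ is \emph{primary} if $\pi\equiv1\bmod(1+i)^3$. The two sets of \cite[\S4]{I} can be described as follows.

The set $G_{F,\alpha}$ consists of the odd primes $\ell$ such that $(\pi/\ov\pi)^N-1$ is a non-unit of $\Z[i]/\ell$ for every primary prime $\pi\nmid2\ell$.

The set $I_{F,\alpha}$ consists of the primes $\ell$ such that each place $v\mid\ell$ of $F$, with absolute ramification index $e_v$, satisfies one of these conditions:
\begin{itemize}
\item[(i)] $4e_v<\ell-1$;
\item[(ii)] $2e_v<\ell-1$, and $a,b,c,d$ have even valuation at $v$;
\item[(iii)] $e_v<\ell-1$, and $a,b,c,d$ are units at $v$.
\end{itemize}

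As in \cite{I}, the primes outside $G_{F,\alpha}$ are handled by two published results. Let $\ell$ be an odd prime.
\begin{itemize}
\item[(a)] We have $(\Br(X)/\Br_0(X))[\ell]\cong\Br(\ov X)[\ell]^{\Gal(\ov F/F)}$ \cite[Prop.~3.4]{IS}.
\item[(b)] As a $\Gal(\ov F/F_\alpha)$-module, $\Br(\ov X)[\ell]$ is the restriction of the $\Gal(\ov F/\Q(i))$-module $\Z[i]/\ell$ on which a Frobenius element at a primary prime $\pi\nmid2\ell$ acts as $\pi/\ov\pi$ (\cite[Prop.~3.3]{IS} and \cite[Prop.~3.2]{GS}).
\end{itemize}

\begin{proof}[Proof of Theorem B]
It suffices to treat $\cA\in\Br(X)[\ell^n]$ for an odd prime $\ell$.

Suppose that $\ell\notin G_{F,\alpha}$, and choose a primary prime $\pi\nmid 2\ell$ such that $(\pi/\ov\pi)^N-1$ is a unit modulo $\ell$. The $N$-th power of a Frobenius element at $\pi$ lies in $\Gal(\ov F/F_\alpha)$, and by (b) it fixes no non-zero element of $\Br(\ov X)[\ell]$. By (a) we get $\cA\in\Br_0(X)$, so $\cA$ is orthogonal to every adelic point.

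Otherwise $\ell\in I_{F,\alpha}$. Let $L=F(\sqrt[4]{-a/b})$ and $R=(1:\sqrt[4]{-a/b}:0:0)\in X(L)$. The map $\ev_{\cA,L_w}$ is constant for every place $w$ of $L$. For archimedean $w$ this holds because $\ell$ is odd, and for finite $w\nmid\ell$ it is Theorem A. For $w\mid\ell$ it is Proposition \ref{atp} over the completion of $F$ below $w$, with $r=4,2,1$ in cases (i), (ii), (iii) respectively. So for any adelic point $(P_v)$ of $X$, global reciprocity gives
\[
[L:F]\sum_v\inv_v\,\cA(P_v)=\sum_v\sum_{w\mid v}\inv_w\big(\cA(P_v)_{L_w}\big)=\sum_w\inv_w\,\cA(R)=0 .
\]
Since $[L:F]$ is a power of $2$ and $\ell$ is odd, $\sum_v\inv_v\,\cA(P_v)=0$.
\end{proof}

\end{document}
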